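\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lid}{\mathcal{I}_{\ell}}
\newcommand{\rid}{\mathcal{I}_{r}}
\newcommand{\cen}{\mathrm{Cen}}

\title{Nuclear parameters of skew polynomial MRD codes by intersecting translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
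\maketitle

\begin{abstract}
Quotients of skew polynomial rings over finite fields are matrix algebras, and they contain two large families of maximum rank distance (MRD) codes. G\'omez-Torrecillas, Lobillo, Navarro and Santonastaso obtained the nuclear parameters of these codes in high dimension, and hence their inequivalence to earlier codes, by developing a duality theory and reducing to known computations in low dimension. We give a direct proof for all dimensions at once, which needs neither of these ingredients. It rests on one observation: the left idealiser of a code also stabilises every intersection of right translates of the code. The argument weakens the hypotheses of the inequivalence theorem and corrects two points in the formulas for the idealisers. We also give short derivations of the adjoint and dual codes.
\end{abstract}

\section{Introduction}

The skew polynomial ring $R=\F_{q^n}[x;\sigma]$, which goes back to Ore \cite{ore}, is a convenient source of matrix algebras. If $\sigma$ generates $\mathrm{Gal}(\F_{q^n}/\F_q)$ and $F(y)\neq y$ is a monic irreducible polynomial of degree $s$ over $\F_q$, then
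\[
R_F=R/RF(x^n)\cong M_n(\F_{q^s}).
\]
Sets of polynomials of bounded degree therefore become rank-metric codes. In this way Sheekey \cite{sheekey20} constructed the MRD codes $S_{n,s,k}(\eta,\rho,F)$, which extend the Gabidulin codes \cite{delsarte,gabidulin} and the twisted Gabidulin codes \cite{sheekey16,otal,ltz18}. Lobillo, Santonastaso and Sheekey \cite{lss} constructed the MRD codes $D_{n,s,k}(\gamma,F)$, which extend those of Trombetti and Zhou \cite{tz}.

Such codes are usually told apart by their \emph{nuclear parameters}, that is, by the orders of their idealisers, centraliser and centre \cite{liebhold,ltz17,sheekey20}. For $k\le n/2$ these were computed in \cite[Theorem 9]{sheekey20} and \cite[Theorem 6.2]{lss}. G\'omez-Torrecillas, Lobillo, Navarro and Santonastaso \cite[Theorems 5.18--5.20]{glns} extended the computation to $k\le n-1$, and concluded that both families contain new MRD codes with $k>n/2$. Their proof determines the dual codes through the theory of Frobenius algebras, transfers the idealisers to the dual by a result of \cite{ltz17}, and then applies the two theorems for $k\le n/2$. The centraliser is obtained from structural results on MRD codes, and the final comparison of parameters is referred to \cite{sheekey20,lss}. The same passage from low to high dimension by duality is used in the recent paper \cite{lmsv} for a further family.

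In this paper we prove these results directly (Theorems \ref{th:nuclear} and \ref{th:new}). An element $g$ with $g\C\subseteq\C$ also stabilises every intersection of sets $\C u$. Outside two boundary cases, such intersections cut our codes down to a single line $\F_{q^n}x^i$, and this forces $g$ to be a constant. Nothing in this argument distinguishes $k\le n/2$ from $k>n/2$. The two boundary cases take a few lines each, and one of them is an actual exception to the formulas of \cite{glns}; see Remark \ref{rk:corrections}. Besides standard algebra, we quote only the constructions of the codes. We use no previously computed nuclear parameter and no duality. The adjoint and dual codes found in \cite{glns} are of independent interest, so we rederive them as well.

Several ideas come from earlier work. The anti-isomorphism $\Theta$ and the functional $\varepsilon$ of Section \ref{sec:adj} are those of \cite{glns}, and the strategy of comparing nuclear parameters is that of \cite{sheekey20,lss}. Gabidulin subcodes of twisted codes were exploited in \cite{sheekey16}. Sums and intersections of Frobenius shifts of a code are familiar as distinguishers and invariants \cite{overbeck,giuzzi,nph}; here we use intersections to locate the idealiser.

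\section{Quotients of skew polynomial rings and their windows}\label{sec:windows}

Let $q=p^e$ with $p$ prime, let $n\ge2$, and put $\LL=\F_{q^n}$. Fix a generator $\sigma$ of $\mathrm{Gal}(\LL/\F_q)$, and let $R=\LL[x;\sigma]$, so that $x\alpha=\sigma(\alpha)x$ for $\alpha\in\LL$. Let $F(y)\in\F_q[y]$ be monic and irreducible of degree $s$, with constant term $F_0\ne0$. We write $x$ also for its class in $R_F=R/RF(x^n)$. The ring $R_F$ is isomorphic to $M_n(\F_{q^s})$, and its centre $E_F$ has the $\F_q$-basis $1,x^n,\dots,x^{n(s-1)}$; see \cite[Theorem 1.2.19]{jacobson} and \cite[Section 3]{sheekey20}. In particular $\LL\cap E_F=\F_q$.

Each $a\in R_F$ is uniquely of the form $\sum_{i=0}^{ns-1}a_ix^i$ with $a_i\in\LL$, and we put $\tau(a)=a_0$. Since $F_0\neq0$, the element $x$ is a unit. Hence any $ns$ consecutive powers of $x$ form a basis of $R_F$ over $\LL$, on either side. For integers $a\le b$ we define the \emph{window}
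\[
P[a,b]=\LL x^a+\LL x^{a+1}+\dots+\LL x^b\subseteq R_F .
\]

The \emph{left} and \emph{right idealisers} of a subset $X$ of a ring are $\lid(X)=\{g: gX\subseteq X\}$ and $\rid(X)=\{g: Xg\subseteq X\}$. If $gX\subseteq X$, then $gXu\subseteq Xu$ for every $u$. Therefore
\begin{equation}\label{eq:principle}
\lid(X)\subseteq\lid\Big(\bigcap_{u\in U}Xu\Big)\qquad\text{for every nonempty set } U\subseteq R_F .
\end{equation}

\begin{lemma}\label{lm:window}
If $0\le b-a\le ns-2$, then $\lid(P[a,b])=\LL$.
\end{lemma}

\begin{proof}
Clearly $\LL\subseteq\lid(P[a,b])$. The powers $x^a,\dots,x^{b+1}$ are independent, so for $a<b$ we have $P[a,b]\cap P[a,b]x=P[a+1,b]$. Repeated use of \eqref{eq:principle} gives $\lid(P[a,b])\subseteq\lid(\LL x^b)=\LL$.
\end{proof}

Our codes are obtained from a window by constraining its two end coefficients. For $1\le m\le ns-1$ and an additive subgroup $W\subseteq\LL^2$ of order $q^n$, put
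\[
C_m(W,F)=\Big\{\sum_{i=0}^m c_ix^i : c_i\in\LL,\ (c_0,c_m)\in W\Big\}\subseteq R_F .
\]
This is an additive group of order $|\LL|^m$.

\begin{lemma}\label{lm:core}
Let $m\ge2$. If $\C=C_m(W,F)$ is not a right $\LL$-subspace, then $\lid(\C)\subseteq\LL$.
\end{lemma}

\begin{proof}
The set $\bigcap_{\alpha\in\LL^*}\C\alpha$ is a right $\LL$-subspace properly contained in $\C$, so its dimension is at most $m-1$. It contains $P[1,m-1]$, and hence equals it. Now apply \eqref{eq:principle} and Lemma \ref{lm:window}.
\end{proof}

\section{Adjoint and duality}\label{sec:adj}

Two codes $\C,\C'\subseteq M_n(\F_{q^s})$ are \emph{equivalent} if $\C'=U\C^\varphi V$ for invertible matrices $U,V$ and a field automorphism $\varphi$ acting on the entries. By the Skolem--Noether theorem, this says that $\C'=\psi(\C)v$ for a ring automorphism $\psi$ and a unit $v$. So a subset of $R_F$ defines a code up to equivalence, whichever ring isomorphism $M:R_F\to M_n(\F_{q^s})$ we use. We fix $M$ and identify $\C$ with $M(\C)$. The \emph{adjoint} and the \emph{dual} of an additive code $\C$ are
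\[
\C^\top=\{A^\top:A\in\C\},\qquad
\C^\perp=\{B:\Tr_{q^s/p}(\tr(AB^\top))=0\text{ for all }A\in\C\}.
\]

Let $\hat F(y)=F_0^{-1}y^sF(1/y)$ be the monic reciprocal of $F$. In $R_{\hat F}$ we have $\alpha x^{-1}=x^{-1}\sigma(\alpha)$ and $F(x^{-n})=0$. These are the defining relations of $R_F$ with the products reversed, so
\[
\Theta:R_F\longrightarrow R_{\hat F},\qquad \sum_i a_ix^i\longmapsto\sum_i x^{-i}a_i=\sum_i\sigma^{-i}(a_i)x^{-i}
\]
is an anti-homomorphism of rings. It fixes $\LL$ pointwise and maps $P[a,b]$ onto $P[-b,-a]$. In particular it is bijective.

\begin{proposition}\label{prop:adjoint}
The adjoint of $\C=C_m(W,F)$ is equivalent to
\[
\Theta(\C)x^m=C_m(W^{\top},\hat F),\qquad\text{where } W^{\top}=\{(\sigma^{-m}(b),a):(a,b)\in W\}.
\]
\end{proposition}

\begin{proof}
The map $b\mapsto M(\Theta^{-1}(b))^\top$ is a ring isomorphism which sends $\Theta(\C)$ to $M(\C)^\top$. Moreover $\Theta(\sum c_ix^i)x^m=\sum\sigma^{-i}(c_i)x^{m-i}$.
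\end{proof}

The next result is used only to describe the dual codes.

\begin{proposition}\label{prop:dual}
The dual of $\C=C_m(W,F)$ is equivalent to $C_{ns-m}(W^{\perp},\hat F)$, where
\[
W^{\perp}=\{(u,v)\in\LL^2:\Tr_{q^n/p}(av-F_0bu)=0\text{ for all }(a,b)\in W\}.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=\Tr_{q^n/p}\circ\tau$. This functional is invariant under conjugation by $x$ and by $\LL^*$, which generate $R_F$. Hence it vanishes on all commutators $ab-ba$, and so on all matrices of trace zero. Thus $\varepsilon(a)=\Tr_{q^s/p}(\lambda\,\tr M(a))$ for some $\lambda\in\F_{q^s}^*$. It follows that $\C^\perp=\lambda(\C^\varepsilon)^\top$, where $\C^\varepsilon=\{d:\varepsilon(\C d)=0\}$ has order $|\LL|^{ns-m}$.

For $c\in P[0,m]$ and $d\in P[0,ns-m]$, the product $cd$ has degree at most $ns$, so
\[
\tau(cd)=c_0d_0-F_0c_m\sigma^m(d_{ns-m}).
\]
Therefore $\C^\varepsilon$ contains $C_{ns-m}(W',F)$, where $W'=\{(v,\sigma^{-m}(u)):(u,v)\in W^\perp\}$. Since $|W^\perp|=q^{2n}/|W|=q^n$, the two sets have the same order and coincide. Now apply Proposition \ref{prop:adjoint}, using $\sigma^{ns}=\id$.
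\end{proof}

\section{Application to MRD codes}

An additive code in $M_n(\F_{q^s})$ of order $q^{nsk}$ is \emph{MRD} if all its nonzero elements have rank at least $n-k+1$. From now on $1\le k\le n-1$ and $m=sk$. We recall the two constructions, and the symbols $S_{n,s,k}$ and $D_{n,s,k}$ will always refer to parameters satisfying their hypotheses.

\begin{theorem}[{\cite[Theorem 7]{sheekey20}}]\label{th:S}
Let $\rho\in\mathrm{Aut}(\LL)$ and $\K=\Fix(\rho)\cap\F_q$, and let $\eta\in\LL$ satisfy $\N_{\LL/\K}(\eta)\,\N_{\F_q/\K}((-1)^{sk(n-1)}F_0^k)\ne1$. Then
\[
S_{n,s,k}(\eta,\rho,F)=C_{sk}\big(\{(a,\eta\rho(a)):a\in\LL\},F\big)
\]
is an MRD code.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1]{lss}}]\label{th:D}
Let $q$ be odd, $n$ even and $\LL_0=\F_{q^{n/2}}$. Let $\gamma\in\LL$ be such that $(-1)^{sk}F_0^k\,\N_{\LL/\F_q}(\gamma)$ is a nonsquare in $\F_q$. Then
\[
D_{n,s,k}(\gamma,F)=C_{sk}(\LL_0\times\gamma\LL_0,F)
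\]
is an MRD code.
\end{theorem}

By transitivity of the norm, the hypothesis of Theorem \ref{th:S} implies
\begin{equation}\label{eq:norm}
(-1)^{sk(n-1)}F_0^k\,\N_{\LL/\F_q}(\eta)\neq1 .
\end{equation}

Substituting the two groups $W$ in Proposition \ref{prop:adjoint} gives
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta(S_{n,s,k}(0,\rho,F))\,x^{m-1}&=S_{n,s,k}(0,\rho,\hat F),\\
\Theta(S_{n,s,k}(\eta,\rho,F))\,x^m&=S_{n,s,k}(\rho^{-1}(\eta^{-1}),\rho^{-1}\sigma^{m},\hat F)&&(\eta\neq0),\\
\Theta(D_{n,s,k}(\gamma,F))\,x^m&=\delta\,D_{n,s,k}(\delta^{-1},\hat F)&&(\delta=\sigma^{-m}(\gamma)).
\end{aligned}
\end{equation}
The parameters on the right satisfy the hypotheses of Theorems \ref{th:S} and \ref{th:D}. Indeed $\K$ is unchanged and $\hat F_0=F_0^{-1}$, so in the last two lines the quantity in the norm condition is replaced by its inverse. We now recover \cite[Propositions 5.8 and 5.9]{glns}.

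\begin{proposition}\label{prop:families}
The adjoints of $S_{n,s,k}(\eta,\rho,F)$ and $D_{n,s,k}(\gamma,F)$ are equivalent to the codes on the right of \eqref{eq:theta}. Their duals are equivalent, respectively, to
\[
S_{n,s,n-k}(\rho^{-1}(\eta F_0),\rho^{-1},\hat F)\qquad\text{and}\qquad D_{n,s,n-k}(\sigma^{sk}(\gamma),\hat F).
\]
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{prop:adjoint}. For the second we compute $W^\perp$. For the first family, $\Tr_{q^n/p}(F_0\eta\rho(a)u)=\Tr_{q^n/p}(a\rho^{-1}(F_0\eta u))$, so $W^\perp$ is given by $v=\rho^{-1}(\eta F_0)\rho^{-1}(u)$. For the second, the orthogonal complement of $\LL_0$ under the trace form of $\LL$ is an $\LL_0$-line $\zeta\LL_0$, so $W^\perp=\zeta\gamma^{-1}(\LL_0\times\gamma\LL_0)$. The dual is thus equivalent to $D_{n,s,n-k}(\gamma,\hat F)$, and conjugation by $x^{sk}$ replaces $\gamma$ with $\sigma^{sk}(\gamma)$.
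\end{proof}

We turn to the invariants.

\begin{definition}
The \emph{centraliser} $\cen(\C)$ of a code $\C$ is the set of matrices commuting with all its elements, and its \emph{centre} is $Z(\C)=\lid(\C)\cap\cen(\C)$. The \emph{nuclear parameters} of $\C$ are the orders of $\C'$, $\lid(\C')$, $\rid(\C')$, $\cen(\C')$ and $Z(\C')$, where $\C'$ is an equivalent code containing the identity.
\end{definition}

Equivalent codes have isomorphic idealisers, because
\[
\lid(\psi(\C)v)=\psi(\lid(\C))\qquad\text{and}\qquad\rid(\psi(\C)v)=v^{-1}\psi(\rid(\C))v.
\]
For our codes, Theorem \ref{th:nuclear} will show that the other parameters do not depend on $\C'$ either. The main step is the following.

\begin{proposition}\label{prop:left}
Let $sk\ge2$. Then $\lid(D_{n,s,k}(\gamma,F))=\LL_0$ and $\lid(S_{n,s,k}(0,\rho,F))=\LL$. If $\eta\ne0$, then $\lid(S_{n,s,k}(\eta,\rho,F))=\Fix(\rho)$, unless $s=1$, $k=n-1$ and $\rho=\sigma^{-1}$. In that case $S_{n,s,k}(\eta,\rho,F)=u^{-1}P[1,n-1]$ for a unit $u$.
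\end{proposition}

\begin{proof}
Let $\C$ be the code in question. The constants $\alpha\in\LL$ with $\alpha\C\subseteq\C$ are those with $\alpha W\subseteq W$, and they form the fields $\LL_0$, $\LL$ and $\Fix(\rho)$, respectively. So it suffices to show that $\lid(\C)\subseteq\LL$.

If $\eta=0$, then $\C=P[0,m-1]$ and Lemma \ref{lm:window} applies. Right multiplication by $\alpha\in\LL$ sends $(c_0,c_m)$ to $(c_0\alpha,c_m\sigma^m(\alpha))$. Hence Lemma \ref{lm:core} applies to every code $D_{n,s,k}(\gamma,F)$, and to $S_{n,s,k}(\eta,\rho,F)$ whenever $\eta\neq0$ and $\rho\ne\sigma^m$. There remains the case $\eta\ne0$, $\rho=\sigma^m$, in which
\[
\C=P[1,m-1]\oplus w\LL,\qquad w=1+\eta x^m .
\]

\emph{Suppose that $3\le m\le ns-2$.} The powers $1,x,\dots,x^{m+1}$ are independent. An element $\sum_{i=0}^{m+1}c_ix^i$ of $\C\cap\C x$ has $c_0=c_{m+1}=0$. Then $c_m=0$ because it lies in $\C$, and $c_1=0$ because it lies in $\C x$. Thus $\C\cap\C x=P[2,m-1]$, and we conclude by \eqref{eq:principle} and Lemma \ref{lm:window}.

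\emph{Suppose that $2=m\le ns-2$}, and let $g\in\lid(\C)$. Since $gx\in\C$, we have $g=\beta+wax^{-1}$ with $a,\beta\in\LL$. Both $gw$ and $\beta w$ lie in $P[0,2]$, so $(g-\beta)wx$ lies in $P[1,3]\subseteq\ker\tau$. On the other hand,
\[
(g-\beta)wx=\big(a+\eta\sigma^2(a)x^2\big)\big(1+\sigma^{-1}(\eta)x^2\big)\in a+\LL x^2+\eta\sigma(\eta)\sigma^2(a)x^4 .
\]
If $ns>4$, applying $\tau$ gives $a=0$. If $ns=4$, it gives $a=F_0\eta\sigma(\eta)\sigma^2(a)$. Here $(n,k)$ is $(2,1)$ or $(4,2)$, so $[\LL:\Fix(\sigma^2)]=k$. If $a\ne0$, taking norms to $\Fix(\sigma^2)$ yields $F_0^k\,\N_{\LL/\F_q}(\eta)=1$, contrary to \eqref{eq:norm}. So $a=0$ and $g\in\LL$.

\emph{Suppose that $m=ns-1$.} Then $s=1$, $k=n-1$ and $\rho=\sigma^{-1}$. Put $\theta=x^n=-F_0$, $\beta=(\theta\sigma(\eta))^{-1}$ and $u=1-\beta x$. By \eqref{eq:norm}, the scalar $(\beta x)^n=(\theta^{n-1}\N_{\LL/\F_q}(\eta))^{-1}$ is different from $1$. Since $u\sum_{i<n}(\beta x)^i=1-(\beta x)^n$, the element $u$ is a unit. For $c=\sum_{i<n}c_ix^i$ we have $\tau(uc)=c_0-\sigma(c_{n-1}/\eta)$, which vanishes exactly when $c\in\C$. Hence $u\C=\ker\tau=P[1,n-1]$.
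\end{proof}

\begin{theorem}\label{th:nuclear}
Let $1\le k\le n-1$ and $sk\ge2$. Write $\rho(y)=y^{p^h}$ and $\sigma(y)=y^{p^{ej}}$, where $(j,n)=1$. Let $\C$ be $S_{n,s,k}(\eta,\rho,F)$ or $D_{n,s,k}(\gamma,F)$, and let $\C'$ be an equivalent code containing the identity. Then $\cen(\C')\cong\F_{q^s}$, and the following hold.
\begin{enumerate}[(a)]
\item If $\C=S_{n,s,k}(0,\rho,F)$, then $\lid(\C')\cong\rid(\C')\cong\F_{q^n}$ and $Z(\C')\cong\F_q$.
\item If $\C=S_{n,s,k}(\eta,\rho,F)$ with $\eta\ne0$, and we are not in case (c), then
\[
\lid(\C')\cong\F_{p^{(ne,h)}},\qquad\rid(\C')\cong\F_{p^{(ne,\,skej-h)}},\qquad Z(\C')\cong\F_{p^{(e,h)}}.
\]
\item If $\C=S_{n,1,n-1}(\eta,\rho,F)$ with $\eta\neq0$ and $\rho\in\{\id,\sigma^{-1}\}$, then $\C$ is equivalent to $S_{n,1,n-1}(0,\rho,F)$, and the conclusions of (a) hold.
\item If $\C=D_{n,s,k}(\gamma,F)$, then $\lid(\C')\cong\rid(\C')\cong\F_{q^{n/2}}$ and $Z(\C')\cong\F_q$.
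\end{enumerate}
\end{theorem}

\begin{proof}
In case (c), Proposition \ref{prop:left} applies to $\C$ if $\rho=\sigma^{-1}$, and to $\Theta(\C)x^m$ if $\rho=\id$, by \eqref{eq:theta}. As $\Theta$ preserves windows, in either case $\C$ is a unit multiple of a window spanned by $n-1$ powers of $x$. So it is equivalent to $P[0,n-2]=S_{n,1,n-1}(0,\rho,F)$. We now exclude case (c).

\emph{Idealisers.} The left idealisers are given by Proposition \ref{prop:left}. Since $\Theta$ reverses products, $\Theta(\rid(\C))=\lid(\Theta(\C)x^i)$ for every $i$. By \eqref{eq:theta} and Proposition \ref{prop:left}, $\rid(\C)$ is therefore $\LL$, $\Fix(\rho^{-1}\sigma^{sk})$ or $\LL_0$ in cases (a), (b) and (d), respectively.

\emph{Centraliser.} Since $1\in\C'$, we have $\C'=\psi(\C c^{-1})$ for a ring isomorphism $\psi$ and a unit $c\in\C$. Let $g$ centralise $\C c^{-1}$. As $\LL x\subseteq\C$, the element $g$ also centralises $(\C c^{-1})(xc^{-1})^{-1}=\C x^{-1}$, which contains $\LL$. We claim that $g$ commutes with $x$.

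If $m\ge3$, this holds because $x\in\C x^{-1}$. Let $m=2$. Then $\C$ contains $w=1+\eta x^2$, where we take $\eta=0$ in case (d), and $g$ commutes with $z=wx^{-1}$. If $n\ge3$, choose $\alpha\in\LL$ with $\sigma^2(\alpha)\ne\alpha$. Then $g$ commutes with
\[
z\alpha-\sigma(\alpha)z=\big(\sigma^{-1}(\alpha)-\sigma(\alpha)\big)x^{-1},
\]
and hence with $x$. If $n=2$, then $x^2$ is central, so $g$ commutes with $w$. Moreover $k=1$, so $w$ is a unit by the MRD property, and $g$ commutes with $w^{-1}z=x^{-1}$. This proves the claim. Thus $g$ is central, and $\cen(\C')=\psi(E_F)$.

\emph{Centre.} We have $Z(\C')=\psi(\lid(\C)\cap E_F)=\psi(\lid(\C)\cap\F_q)$, because $\lid(\C)\subseteq\LL$.
\end{proof}

\begin{remark}\label{rk:corrections}
Theorem \ref{th:nuclear} covers the whole range of \cite[Theorems 5.18 and 5.19]{glns}, and in (d) it allows $sk=2$ as well. It differs from Theorem 5.18 as printed there in two respects, and both changes are necessary.

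First, the exponent of the right idealiser is printed as $(ne,ske-h)$, which is its value for $j=1$. For $q=p$ odd, $n=5$, $s=1$ and $k=j=h=2$, that formula gives $\F_{p^5}$, whereas the right idealiser is $\Fix(\rho^{-1}\sigma^2)=\F_p$.

Second, case (c) is not excluded there. In that case the printed formulas give order $q$ for one of the idealisers, although both have order $q^n$. The dual code then has $s(n-k)=1$, which is outside the range of the low-dimensional theorem being applied.
\end{remark}

Finally, we compare our codes with the known MRD codes listed in \cite[Table 1]{glns}. In $M_n(\F_{q^s})$ that list consists of four classes:
\begin{enumerate}[(i)]
\item the Gabidulin codes, the Trombetti--Zhou codes, the codes of \cite{cmpz} and the codes from scattered polynomials, all of which are $\F_{q^s}$-linear;
\item the twisted Gabidulin codes of \cite{sheekey16,otal,ltz18}, which are the codes $S_{n,1,k}(\eta,\rho,y-1)$ with base field $\F_{q^s}$;
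\item the codes $S_{n,s',k}$ over any base field $\F_{q'}$ with $(q')^{s'}=q^s$;
\item the codes $D_{n,s',k}$ over any such base field.
\end{enumerate}
We call a code in (iii) or (iv) \emph{new} if it is inequivalent to every code in the other three classes. As in \cite{glns}, the word refers to this list, and not to later constructions such as \cite{pumpluen,lmsv}.

\begin{theorem}\label{th:new}
Let $s\ge2$ and $2\le k\le n-1$.
\begin{enumerate}[1.]
\item Every code $S_{n,s,k}(0,\rho,F)$ is new.
\item If $q$ is odd, $n$ is even and $n\nmid sk$, then every code $D_{n,s,k}(\gamma,F)$ is new.
\end{enumerate}
In particular, for $n/2<k\le n-1$, the family $S_{n,s,k}$ contains new MRD codes whenever $\gcd(n,s)\nmid e$, and the family $D_{n,s,k}$ does so whenever $s\ge3$ and $n\nmid sk$.
\end{theorem}

\begin{proof}
Let $\C$ be the given code. Put $r=n$ in part 1 and $r=n/2$ in part 2. By Theorem \ref{th:nuclear}, both idealisers of $\C$ have order $q^r$, and its centre has order $q<q^s$. So $\C$ is not $\F_{q^s}$-linear, which rules out class (i).

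Suppose that $\C$ is equivalent to a code $\mathcal B$ in one of the two remaining classes, with parameters $q'=p^{e'}$ and $s'$, where $e's'=es$. Comparing sizes shows that $\mathcal B$ has the same $k$. Since $k\ge2$, Theorem \ref{th:nuclear} applies to $\mathcal B$.

If $\mathcal B$ falls under (a), (c) or (d), its centre has order $q'$, so $q'=q$ and $s'=s\ge2$. Then $\mathcal B$ is not in class (ii), so one of $\C,\mathcal B$ is in (iii) and the other is in (iv). Their idealisers have orders $q^n$ and $q^{n/2}$, a contradiction. Hence $\mathcal B$ falls under (b), and its parameters $h,j$ satisfy $(j,n)=1$ and
\[
(ne',h)=(ne',\,skej-h)=re,\qquad (e',h)=e .
\]

In part 1, $\mathcal B$ is in class (ii), so $e'=es$. From $ne\mid h$ and $(es,h)=e$ we get $(n,s)=1$. Also $ne\mid skej$, so $n\mid k$. This is impossible.

In part 2, $e\mid e'$ gives $ne\mid ne'$. So $h$ and $skej-h$ are multiples of $ne/2$ but not of $ne$. Their sum $skej$ is then a multiple of $ne$, and $n\mid sk$, contrary to the hypothesis.

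For the last assertion, $k>n/2$ implies $k\ge2$, and $\gcd(n,s)\nmid e$ implies $s\ge2$. The choice $\eta=0$ is always allowed in Theorem \ref{th:S}. For $q$ odd and $n$ even, a suitable $\gamma$ exists in Theorem \ref{th:D} because the norm is surjective.
\end{proof}

The last assertion of Theorem \ref{th:new} is \cite[Theorem 5.20]{glns}.

\begin{thebibliography}{99}

\bibitem{cmpz} B. Csajb\'ok, G. Marino, O. Polverino and Y. Zhou, \emph{MRD codes with maximum idealizers}, arXiv:1807.08774.

\bibitem{delsarte} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.

\bibitem{gabidulin} E. M. Gabidulin, \emph{Theory of codes with maximum rank distance}, Probl. Inf. Transm. 21 (1985), 1--12.

\bibitem{giuzzi} L. Giuzzi and F. Zullo, \emph{Identifiers for MRD-codes}, Linear Algebra Appl. 575 (2019), 66--86.

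\bibitem{glns} J. G\'omez-Torrecillas, F. J. Lobillo, G. Navarro and P. Santonastaso, \emph{Adjoint and duality for rank-metric codes in a skew polynomial framework}, arXiv:2511.05084, version of November 2025.

\bibitem{jacobson} N. Jacobson, \emph{Finite-Dimensional Division Algebras over Fields}, Springer, 1996.

\bibitem{liebhold} D. Liebhold and G. Nebe, \emph{Automorphism groups of Gabidulin-like codes}, Arch. Math. 107 (2016), 355--366.

\bibitem{lss} F. J. Lobillo, P. Santonastaso and J. Sheekey, \emph{Quotients of skew polynomial rings: new constructions of division algebras and MRD codes}, arXiv:2502.13531.

\bibitem{lmsv} G. Longobardi, G. Marino, P. Santonastaso and A. Vincotte, \emph{Hughes--Kleinfeld-type MRD codes in any characteristic}, arXiv:2612.15826.

\bibitem{ltz17} G. Lunardon, R. Trombetti and Y. Zhou, \emph{On kernels and nuclei of rank metric codes}, J. Algebraic Combin. 46 (2017), 313--340.

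\bibitem{ltz18} G. Lunardon, R. Trombetti and Y. Zhou, \emph{Generalized twisted Gabidulin codes}, J. Combin. Theory Ser. A 159 (2018), 79--106.

\bibitem{nph} A. Neri, S. Puchinger and A.-L. Horlemann-Trautmann, \emph{Equivalence and characterizations of linear rank-metric codes based on invariants}, Linear Algebra Appl. 603 (2020), 418--469.

\bibitem{ore} O. Ore, \emph{Theory of non-commutative polynomials}, Ann. of Math. 34 (1933), 480--508.

\bibitem{otal} K. Otal and F. \"Ozbudak, \emph{Additive rank metric codes}, IEEE Trans. Inform. Theory 63 (2017), 164--168.

\bibitem{overbeck} R. Overbeck, \emph{Structural attacks for public key cryptosystems based on Gabidulin codes}, J. Cryptology 21 (2008), 280--301.

\bibitem{pumpluen} S. Pumpl\"un, \emph{A skew polynomial framework for constructing division algebras and linear maximum rank distance codes}, arXiv:2606.18371.

\bibitem{sheekey16} J. Sheekey, \emph{A new family of linear maximum rank distance codes}, Adv. Math. Commun. 10 (2016), 475--488.

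\bibitem{sheekey20} J. Sheekey, \emph{New semifields and new MRD codes from skew polynomial rings}, J. Lond. Math. Soc. 101 (2020), 432--456.

\bibitem{tz} R. Trombetti and Y. Zhou, \emph{A new family of MRD codes in $\F_q^{2n\times2n}$ with right and middle nuclei $\F_{q^n}$}, IEEE Trans. Inform. Theory 65 (2019), 1054--1062.

\end{thebibliography}

\end{document}
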